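\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Exact limits on tuning universality far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact constraints on the far-from-equilibrium dynamics of a two-component Bose gas are derived. They follow from one inequality for the momentum distribution, valid for the quantum many-body evolution at any interaction strength as well as for classical fields. For equal inter- and intra-species couplings, the inverse time-averaged mean wave number $\ell$ of an initially unpolarised gas obeys $\ell^2\le 13.1\,\hbar t/m$ at late times. This speed limit on coherence requires neither a kinetic approximation nor a scaling assumption. For unequal couplings, the shortest time in which an unpolarised classical field can condense is shown to diverge at the transition with exponent exactly one. In the immiscible regime, fast domain growth forces slow growth of coherence. Under stated scaling assumptions, a momentum tail $k^{-\zeta}$ with $3\le\zeta\le4$ then limits the coherence exponent to $1/(\zeta-1)$.
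\end{abstract}

\maketitle

Equilibrium critical phenomena are classified by a few exponents, and these exponents obey exact inequalities. Far from equilibrium, a similar classification is being built around non-thermal fixed points~\cite{Berges}. Near such a point the momentum distribution falls off as $n(k)\sim k^{-\zeta}$ above a scale which decreases as $t^{-\beta}$. Karl, Nowak and Gasenzer found in simulations of a planar two-component Bose gas that the fixed point can be tuned by the ratio $\alpha$ of inter- to intra-species couplings~\cite{Karl}. They obtained $\zeta\simeq4$, $3$ and $3.5$ for $\alpha<1$, $\alpha=1$ and $\alpha>1$. They also observed a relaxation time that diverges at $\alpha=1$, and raised the question of critical exponents for this transition.

Since then, kinetic theories have given $\beta=1/2$ and $\zeta=d+1$ for symmetric couplings in $d$ dimensions~\cite{Orioli,Chantesana,Mikheev}. Immiscible domains were found to grow as $t^{2/3}$~\cite{Hofmann}. In the closely related easy-axis spin-1 gas, coherence grows only as $t^{0.32}$, which was left unexplained in Ref.~\cite{Bourges}. Experiments have seen symmetry-dependent exponents~\cite{Huh} and, in a one-component gas, a universal rate of order $\hbar/m$ for the growth of the squared coherence length~\cite{Martirosyan}, see also~\cite{Liang}. To our knowledge, the existing theory of these laws rests on simulations, closures or scaling assumptions.

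In this article, we prove bounds on the exact dynamics. At $\alpha=1$ we obtain a diffusive speed limit with an explicit constant, for every interaction strength. We determine the exponent with which the fastest possible condensation slows down as $\alpha\to1$. For $\alpha>1$ we obtain stronger restrictions, which tie $\beta$ to $\zeta$ and to the growth of the domains.

The strategy of combining a static with a dynamical inequality is due to Kohn and Otto~\cite{Kohn}, who relied on energy dissipation. Exact speed limits for closed systems bound currents by the kinetic energy or the hopping amplitude, and allow ballistic growth~\cite{Hamazaki}. We bound the spin current by the \emph{first} moment of $n(k)$. Unlike the energy, this moment can decrease as the gas orders.

We consider the Hamiltonian density of Ref.~\cite{Karl} ($\hbar=m=1$),
\begin{equation}
\mathcal H=\tfrac12|\nabla\phi|^2+\tfrac g4\left[(1+\alpha)\rho^2+(1-\alpha)(S^z)^2\right].
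\label{H}
\end{equation}
Here $\phi=(\phi_1,\phi_2)$, $\rho=\phi^\dagger\phi$, $\mathbf S=\phi^\dagger\boldsymbol\sigma\phi$, $g\ge0$ and $\alpha>0$. The gas fills a periodic square of side $\mathcal L$ at mean density $\bar\rho=N/\mathcal L^2$. For classical fields, $\E$ denotes the average over space and over an arbitrary ensemble of initial conditions. We also treat $N$ quantum bosons with
\begin{equation}
H=\sum_i\frac{p_i^2}{2}+\sum_{i<j}v_{ij}\left[\frac{1+\alpha}{2}+\frac{1-\alpha}{2}\sigma_i^z\sigma_j^z\right],
\label{HN}
\end{equation}
where $v_{ij}=v(x_i-x_j)\ge0$ is any bounded pair potential. The energy per atom $\epsilon$ is assumed finite. Let $u(t)$ be $g\,\E\rho^2/2\bar\rho$, or the expectation value of $\sum_{i<j}v_{ij}/N$. The rate
\begin{equation}
\Gamma=2|1-\alpha|\sup_tu(t)\le\frac{2|1-\alpha|\,\epsilon}{\min(1,\alpha)}
\label{Gamma}
\end{equation}
measures the distance from the transition.

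Let $n(k,t)$ be the momentum distribution summed over both components, and $\langle f\rangle_t=N^{-1}\sum_kf(k)n(k,t)$. We define
\begin{equation}
\kappa(t)=\langle|k|\rangle_t,\quad K(t)=\int_0^t\!\kappa\,\dd t',\quad \ell(t)=\frac{t}{K(t)}.
\end{equation}
The length $\ell$ is a coherence length that can be read off time-of-flight images.

Spin order on the scale $R$ is measured by
\begin{equation}
M_R=\E|G_R*\mathbf S|/\bar\rho,\qquad G_R(x)=\frac{e^{-x^2/2R^2}}{2\pi R^2}.
\label{M}
\end{equation}
In the quantum gas, $M_R$ is twice the mean total spin of the atoms selected by a Gaussian window, divided by their mean number, see Eq.~(\ref{MQ}). We call a state \emph{unpolarised} if $M_R\to0$ for $R\to\infty$, with the thermodynamic limit taken first. The counterflow state $\phi\propto(e^{\ii qx_1},e^{-\ii qx_1})$ used in Ref.~\cite{Karl} is an example.

Our basic result is that, for every initial state and all $R,t>0$,
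\begin{equation}
2\langle e^{-k^2R^2}\rangle_t-1\le M_R(0)+\frac{K(t)}{R}+\frac{t}{R^2}+\Gamma t .
\label{master}
\end{equation}
It holds for classical fields and for the quantum gas, in a box of any size. The reason is that bosons which share an orbital have parallel spins. Coherence over a distance $R$ therefore requires spin order over that distance. At $\alpha=1$ the spin is conserved, so it has to be carried there by moving atoms. But a gas that has become coherent contains few fast atoms. All proofs are given in the supplementary material.

We begin at the transition point, where $\Gamma=0$. Let $0<b\le1$, and suppose that $M_R(0)\le1-b$ for $R=\sqrt{2t/b}$. Then, with units restored,
\begin{equation}
\ell(t)^2\le\frac{13.03}{b^3}\,\frac{\hbar t}{m}.
\label{speed}
\end{equation}
For an unpolarised initial state, $b\to1$ at late times. No assumption on the evolving state enters. For $\alpha\neq1$ the bound holds as long as $M_R(0)+\Gamma t\le1-b$.

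Equation~(\ref{speed}) remains true under any spin-independent potential or phase imprint, so it cannot be beaten by stirring. Within this class of evolutions the power of $t$ is optimal: we construct an exact sequence of phase imprints which achieves $\ell^2\ge\mathrm{const}\times t$.

To translate Eq.~(\ref{master}) into exponents, let $\nu_t(p)$ be the fraction of atoms with $|k|>p$. Suppose that, in the thermodynamic limit, at late times and for all $p$,
\begin{equation}
\nu_t(p)\le[p\,\lambda(t)]^{2-\zeta},\qquad\lambda\propto t^\beta,
\label{scaling}
\end{equation}
with $\beta>0$ and $\zeta>2$. This is implied by self-similar scaling with a $k^{-\zeta}$ tail. An unpolarised gas at $\alpha=1$ then obeys
\begin{equation}
\beta\le\max\{1/2,\;2-\zeta/2\}.
\label{beta1}
\end{equation}
The value $\zeta=3$ found in Ref.~\cite{Karl} is the smallest for which this gives $\beta\le1/2$. The kinetic prediction $(\zeta,\beta)=(3,1/2)$~\cite{Chantesana,Mikheev} lies at the corner of the allowed region.

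Next we approach the transition from either side. For $R\to\infty$, Eq.~(\ref{master}) bounds the condensate fraction $f_0=n(0,t)/N$,
\begin{equation}
2f_0(t)-1\le M_\infty(0)+\Gamma t .
\label{f0}
\end{equation}
For $\Gamma=0$ this is the known obstruction that leads to fragmented condensates~\cite{Kuklov}. Let $\tau(\alpha)$ be the infimum of the times at which a classical field with zero initial total spin and $\epsilon\le g\bar\rho$ reaches $f_0=3/4$, in a box of any size. Then $\tau(1)=\infty$, while for all other $\alpha\in[1/2,2]$
\begin{equation}
\frac{1}{8\,|1-\alpha|\,g\bar\rho}\le\tau(\alpha)\le\frac{2\pi}{|1-\alpha|\,g\bar\rho}.
\label{tau}
\end{equation}
The closed gas thus shows critical slowing down with exponent exactly one. The time $\tau$ concerns the filling of the zero mode. It is not the imbalance decay time fitted in Ref.~\cite{Karl}.

In the immiscible regime the ordering component $S^z$ is itself conserved. We work with classical fields and define $M^z_R$ by Eq.~(\ref{M}) with $S^z$ in place of $\mathbf S$. Let $s(t)=\E|S^z|/\bar\rho$ be the integrated imbalance. The domain size $L(t)$ is the largest $R$ with $M^z_R\ge s/2$. Whenever $s(t)>4s(0)$, as is the case once an initially mixed gas has separated,
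\begin{equation}
\frac{s^2}{16\,\kappa}\le L\le\frac4s\left(\frac t\ell+\sqrt t\right).
\label{trade}
\end{equation}
This holds for every $\alpha$ and contains no term $\Gamma t$. Domains can grow faster than $\sqrt t$ only if $\ell$ grows more slowly than $\sqrt t$.

The domain walls impose a second constraint. Let $\mu$ be the area fraction on which $\big||\phi_1|-|\phi_2|\big|<\sqrt{\bar\rho}/2$, and let $\gamma=\E\rho^2/\bar\rho^2$. For $\alpha\ge1$, energy conservation gives $\gamma\le2\epsilon/g\bar\rho$. For all $a\le L$,
\begin{equation}
\mu+4\langle\min(1,k^2a^2)\rangle_t\ge\frac{s^2}{64\gamma}\,\frac aL .
\label{porod}
\end{equation}
This is a form of Porod's law~\cite{Bray} that makes no assumption on the shape of the walls.

Now suppose that $s$ stays above a constant larger than $4s(0)$, and that $L\propto t^{\beta_s}$ with $\beta_s>0$. Suppose also that the walls have bounded thickness, meaning that $\mu L$ is bounded. If Eq.~(\ref{scaling}) holds with $3\le\zeta\le4$, then
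\begin{equation}
(\zeta-2)\beta\le\beta_s\le1-\beta,\qquad\beta\le\frac1{\zeta-1}.
\label{beta2}
\end{equation}
Any tail steeper than $k^{-3}$ therefore excludes both $\beta=1/2$ and scaling with a single length. Reference~\cite{Karl} attributes its value $3.5$ to a superposition of vortex and wall contributions. If that slope persists in the sense of Eq.~(\ref{scaling}), then $\beta\le2/5$ and $\beta_s\ge3\beta/2$. For the vortex value $\zeta=4$, the fastest allowed growth of coherence has $(\beta,\beta_s)=(1/3,2/3)$. These values are close to the numerical pair $(0.32,2/3)$ of Ref.~\cite{Bourges}.

We remark on what is not shown. We do not prove that a fixed point is reached, nor compute $\zeta$. For $\alpha<1$ and $t\gg1/\Gamma$, Eq.~(\ref{master}) gives no restriction, and it gives none for the one-component gas of Ref.~\cite{Martirosyan}. Thermal atoms and quantum depletion contribute to $\kappa$. Once they dominate it, Eq.~(\ref{speed}) stays true, but $\ell$ no longer measures the width of the low-momentum peak. For classical fields, Eqs.~(\ref{beta1}) and (\ref{beta2}) then still apply to that peak under an additional assumption on the spin current of the thermal cloud, which is stated in the supplementary material.

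In conclusion, the coupling ratio decides which part of the spin must be transported before the gas can order, and this restricts the possible universality classes. The resulting speed limit is a property of the exact quantum evolution. The basic inequality extends to any dimension and to more than two components, and it can be tested with momentum distributions alone once the initial state is known.

\section{Supplementary Material}

Here we prove the statements of the main text.

\subsection{Spin current and momentum distribution}

Let $\psi=\mathcal L^{-1}\sum_kc_ke^{\ii k\cdot x}$ be a periodic function of finite kinetic energy with values in a Hilbert space. Let $B$ be a self-adjoint operator on that space, independent of $x$, with $\|B\|\le1$. Write $G=G_R(x-y)$, and introduce the dilation generator $D=-\ii[(x-y)\cdot\nabla+1]$, which is self-adjoint on $L^2(\mathbb R^2)$.

Since $\nabla G=-(x-y)G/R^2$, and since the real factor $\sqrt G$ can be taken inside the current,
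\begin{equation}
\int_{\mathbb R^2}\!\nabla G\cdot\mathrm{Im}(\psi^\dagger B\nabla\psi)
=-\frac{(\sqrt G\psi,BD\sqrt G\psi)}{R^2}.
\label{current}
\end{equation}
The operators $B$ and $D$ act on different tensor factors, so $\pm BD\le|D|$. The modulus of Eq.~(\ref{current}) is therefore at most
\begin{equation}
I(y)=R^{-2}(\sqrt G\psi,|D|\sqrt G\psi),
\end{equation}
which does not depend on $B$.

Now shift $x\to x+y$ and integrate $y$ over the box. Terms with different $k$ drop out, leaving $R^{-2}\sum_k\|c_k\|^2(\chi_k,|D|\chi_k)$, where $\chi_k=e^{\ii k\cdot x}\sqrt{G_R}$ is normalised. We have
\begin{equation}
D\chi_k=\left[k\cdot x+\ii\left(\frac{x^2}{2R^2}-1\right)\right]\chi_k ,
\end{equation}
and hence $\|D\chi_k\|^2=k^2R^2+1$. Using $(\chi_k,|D|\chi_k)\le\|D\chi_k\|\le|k|R+1$ we find
\begin{equation}
\int\dd^2y\,I(y)\le\sum_k\|c_k\|^2\left(\frac{|k|}R+\frac1{R^2}\right).
\label{lemma}
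\end{equation}

We use this to prove the two inequalities
\begin{align}
M_R(t)&\le M_R(0)+K(t)/R+t/R^2+\Gamma t,\label{dyn}\\
M_R(t)&\ge2\langle e^{-k^2R^2}\rangle_t-1,\label{stat}
\end{align}
which together give Eq.~(\ref{master}).

\subsection{Classical fields}

The equations of motion of Eq.~(\ref{H}) imply
\begin{equation}
\partial_tS^a+\nabla\cdot j^a=g(1-\alpha)S^z(\mathbf e_z\times\mathbf S)^a,
\label{cont}
\end{equation}
with $j^a=\mathrm{Im}(\phi^\dagger\sigma^a\nabla\phi)$. A spin-independent potential does not change this equation. The source has modulus at most $g|1-\alpha|\rho^2/2$, because $|\mathbf S|=\rho$.

Convolve with $G_R$ and apply Eq.~(\ref{current}) with $B=\mathbf e\cdot\boldsymbol\sigma$ for all unit vectors $\mathbf e$. This gives
\begin{equation}
|\partial_tG_R*\mathbf S|\le I+\tfrac12g|1-\alpha|\,G_R*\rho^2 .
\end{equation}
Averaging, using Eq.~(\ref{lemma}) and integrating in time yields Eq.~(\ref{dyn}). The $z$-component of the source vanishes. Hence $M^z_R$ obeys Eq.~(\ref{dyn}) without the last term.

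For Eq.~(\ref{stat}) put $\bar\phi=G_R*\phi$. The matrix $C=G_R*(\phi\phi^\dagger)-\bar\phi\bar\phi^\dagger$ is a covariance matrix and thus positive. It follows that $|\mathrm{tr}\,\boldsymbol\sigma C|\le\mathrm{tr}\,C$, and
\begin{equation}
|G_R*\mathbf S|\ge|\bar\phi|^2-\mathrm{tr}\,C=2|\bar\phi|^2-G_R*\rho .
\end{equation}
Since $\E|\bar\phi|^2=\bar\rho\langle e^{-k^2R^2}\rangle$, the average of this inequality is Eq.~(\ref{stat}).

\subsection{Quantum gas}

By linearity it suffices to treat a pure state $\Psi$. Let $h(x)$ be the periodisation of $\eta\,G_R(x-y)$, with $\eta$ fixed by $\max h=1$. Its integral over the box is $\eta$. For a set $A$ of atoms let $J_A$ be the total-spin quantum number, regarded as an operator. We define
\begin{align}
w_A&=\prod_{i\in A}h(x_i)\prod_{i\notin A}[1-h(x_i)],\nonumber\\
F_y&=\sum_Aw_A\,2J_A,\qquad M_R=\int\frac{\dd^2y}{\eta N}\,(\Psi,F_y\Psi).
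\label{MQ}
\end{align}
The weights $w_A$ sum to one, and $0\le M_R\le1$.

\textit{Kinetic term.} The operator $F_y$ is affine in each $h(x_i)$, so $\nabla_iF_y=B_i\nabla h(x_i)$. Here $B_i$ does not depend on $x_i$ and is a convex combination of the operators $2J_{A\cup\{i\}}-2J_A$ with $i\notin A$. The operators $J_{A\cup\{i\}}$ and $J_A$ commute, and their joint eigenvalues differ by $\pm1/2$. Hence $\|B_i\|\le1$.

The kinetic contribution to $\partial_t(\Psi,F_y\Psi)$ is
\begin{equation}
\sum_i\int\nabla h(x_i)\cdot\mathrm{Im}(\Psi^\dagger B_i\nabla_i\Psi).
\end{equation}
Regard $\Psi$ as a function of $x_i$ with values in the space of all other variables, and unfold the $x_i$-integral to the plane. Each term is then $\eta$ times Eq.~(\ref{current}). By Eq.~(\ref{lemma}), the contribution to $|\partial_tM_R|$ is at most $\kappa/R+1/R^2$.

\textit{Interaction term.} Every spin-independent function of the positions commutes with $F_y$. This covers external potentials, phase imprints and the first interaction term in Eq.~(\ref{HN}). The operator $\sigma^z_i\sigma^z_j$ commutes with $J_{A\setminus\{i,j\}}$, and
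\begin{equation}
\|2J_A-2J_{A\setminus\{i,j\}}\|\le|A\cap\{i,j\}| .
\end{equation}
At fixed positions we therefore have $\|[\sigma_i^z\sigma_j^z,F_y]\|\le2h(x_i)+2h(x_j)$. The $y$-integral of the right-hand side is $4\eta$. The contribution to $|\partial_tM_R|$ is thus at most $2|1-\alpha|u\le\Gamma$. This proves Eq.~(\ref{dyn}).

\textit{Static bound.} Apply to every atom the isometry $\psi\mapsto\sqrt h\,\psi\oplus\sqrt{1-h}\,\psi$, and call the two outputs inside and outside. The resulting state is bosonic. Its component with exactly the atoms $A$ inside is $\sqrt{w_A}\,\Psi$. Hence $(\Psi,F_y\Psi)$ is the mean of $2J_{\rm in}$, twice the total spin inside.

Let $N_{\rm in}$ count the inside atoms, and let $N_0$ count those in the normalised orbital $\sqrt{h/\eta}$. By Bose symmetry the latter have total spin $N_0/2$. The other inside atoms have total spin at most $(N_{\rm in}-N_0)/2$. The triangle rule for angular momenta gives
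\begin{equation}
2J_{\rm in}\ge2N_0-N_{\rm in}.
\end{equation}
The mean of $N_0$ is $(h,\varrho h)/\eta$, where $\varrho$ is the one-body density matrix summed over spin. Its $y$-integral is $\eta N\langle e^{-k^2R^2}\rangle$. The $y$-integral of the mean of $N_{\rm in}$ is $\eta N$. This proves Eq.~(\ref{stat}).

\textit{Counterflow state.} Let every atom be in the spinor $(e^{\ii qx_1},e^{-\ii qx_1})/(\sqrt2\,\mathcal L)$, with $x_1$ now the first Cartesian coordinate. From $(2J_A)^2\le(\sum_{i\in A}\boldsymbol\sigma_i)^2$ and the Cauchy--Schwarz inequality,
\begin{equation}
(\Psi,F_y\Psi)^2\le3\eta\bar\rho+(\eta\bar\rho)^2e^{-4q^2R^2}.
\end{equation}
Comparing the periodising sum with an integral gives $\eta^{-1/2}\le(2\pi R^2)^{-1/2}+1/\mathcal L$. Therefore
\begin{equation}
M_R(0)\le e^{-2q^2R^2}+\sqrt{\frac{3}{2\pi\bar\rho R^2}}+\sqrt{\frac3N},
\end{equation}
and the state is unpolarised. For the classical field only the first term appears.

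\textit{Extensions.} In $d$ dimensions $\|D\chi_k\|^2=k^2R^2+d/2$, so the term $t/R^2$ in Eq.~(\ref{master}) acquires a factor $\sqrt{d/2}$. For more components with equal couplings, replace $2J_A$ by $2l_A-|A|$, where $l_A$ is the length of the first row of the Young diagram of the internal state of $A$. Adding an atom adds one box, so again $\|B_i\|\le1$. Pieri's rule gives $l_{\rm in}\ge N_0$, so the static bound is unchanged.

\subsection{Speed limit and scaling exponents}

The elementary bounds $1-e^{-x^2}\le2x^2/(2+x^2)\le|x|/\sqrt2$ show that the left-hand side of Eq.~(\ref{master}) is at least $1-\sqrt2R\kappa$. If $M_R(0)+\Gamma t\le1-b$, then for all $t'\le t$
\begin{equation}
b\le\sqrt2R\,\kappa(t')+K(t)/R+t'/R^2 .
\end{equation}
We average over $t'\in[0,t]$, insert $R=\sqrt{2t/b}$ and use $b\le1$:
\begin{equation}
\frac{3b}4\le K\left(\frac{2}{\sqrt{bt}}+\sqrt{\frac b{2t}}\right)\le\frac{(2+2^{-1/2})K}{\sqrt{bt}} .
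\end{equation}
This gives Eq.~(\ref{speed}), since $\frac{16}9(2+2^{-1/2})^2<13.03$.

Now assume Eq.~(\ref{scaling}). Energy conservation gives $\nu_t(p)\le2\epsilon/p^2$, so
\begin{equation}
\kappa\le\int_0^\infty\!\dd p\,\min\left\{1,(p\lambda)^{2-\zeta},\frac{2\epsilon}{p^2}\right\}=O(\lambda^{-\omega}\ln\lambda).
\end{equation}
Here $\omega=1$ for $\zeta\ge3$, and $\omega=(\zeta-2)/(4-\zeta)$ for $\zeta<3$. At early times $\kappa\le\sqrt{2\epsilon}$. Consequently
\begin{equation}
K+\sqrt t\le t^{\max\{1-\omega\beta,\,1/2\}+o(1)} .
\label{Kgrowth}
\end{equation}

For any $p$ we have $1-\langle e^{-k^2R^2}\rangle\le p^2R^2+\nu_t(p)$. Choose $R=\delta\lambda$ and $p=\delta^{-1/2}/\lambda$, with a constant $\delta$ so small that $\delta+\delta^{(\zeta-2)/2}\le1/8$. The left-hand side of Eq.~(\ref{master}) is then at least $3/4$, while $M_R(0)\le1/4$ at late times.

For $\Gamma=0$ this leaves $1/2\le K/R+t/R^2$, and thus $\delta\lambda\le2(K+\sqrt t)$. With Eq.~(\ref{Kgrowth}) we obtain $\beta\le1/(1+\omega)$, which is Eq.~(\ref{beta1}).

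\subsection{Optimality of the square-root law}

We use free flight and spin-independent phase imprints. The construction is exact for the ideal quantum gas. It also applies to classical fields at $\alpha=1$ and any $g$, if one adds the external potential $-g\rho(x,t)$ computed from the ideal solution.

Put $y=Qx_1$, measure time in units of $Q^{-2}$, and let $T$ be the shift by $\pi$ on $2\pi$-periodic functions of $y$. Free flight for a time $\pi$ multiplies $e^{\ii ny}$ by $1$ for even $n$ and by $-\ii$ for odd $n$. Up to a constant phase it equals $U=e^{\ii\pi T/4}$. This is the fractional Talbot effect~\cite{Berry}. Free flight for a time $3\pi$ gives $U^{-1}$.

Let $c(y)$ be a smooth real function such that $e^{\ii c}$ has period $\pi$ and equals $1$ on some interval. Choose a smooth real $r(y)=-r(y+\pi)$ with $r=\pm1$ wherever $e^{\ii c}\neq1$. Then
\begin{equation}
P=\cos c+\ii r\sin c,\qquad Z=e^{\ii\pi r/4}
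\end{equation}
are smooth phase imprints. Since $T$ anticommutes with $r$, we have $UrU^{-1}=-\ii rT$ and $ZTZ^{-1}=e^{\ii\pi r/2}T$. Moreover $re^{\ii\pi r/2}=\ii$ wherever $\sin c\ne0$. Hence
\begin{equation}
ZUPU^{-1}Z^{-1}=\cos c+\ii T\sin c=e^{\ii cT}.
\end{equation}

Let $c_2$ be smooth and $\pi$-periodic, equal to $2y$ near $y=0$ and to $0$ near $y=\pi/2$. Both $c_2$ and $c_1=2y-c_2$ are admissible choices of $c$. Applying the sequence for each of them realises $e^{2\ii yT}$ in a time $8\pi$. Followed by the imprint $e^{-2\ii y}$, it maps
\begin{equation}
(1,e^{3\ii y})\longmapsto(1,e^{-\ii y}).
\end{equation}
The output has the form of the input, with $Q$ replaced by $-Q/3$.

One imprint brings the counterflow state to the input form with $Q_1=-2q/3$. In a box of side $2\pi\,3^J/q$ the step can be repeated $J$ times, with $J$ arbitrary. Step $j$ has $|Q_j|=2q\,3^{-j}$ and lasts $8\pi/Q_j^2$. By scaling, $\kappa\le C|Q_j|$ during it, with the same constant $C$ for all $j$.

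During step $j\ge2$ we thus have $K\le12\pi C/|Q_j|$ and $t\ge8\pi/(9Q_j^2)$. Therefore $K\le\mathrm{const}\times\sqrt t$, as claimed.

\subsection{Condensation time near the transition point}

For the states admitted in the definition of $\tau$, we have $M_\infty(0)=0$ and $\Gamma\le4|1-\alpha|g\bar\rho$. Equation~(\ref{f0}) then gives $\tau(1)=\infty$ and the lower bound in Eq.~(\ref{tau}).

For the upper bound we use the small-dispersion method of Ref.~\cite{Christ}. Let $y=qx_1$ and $\Omega=(1-\alpha)g\bar\rho$. Without the kinetic term, the equations of motion are solved by
\begin{align}
\phi^0_{1,2}={}&\sqrt{\tfrac{\bar\rho}2\left(1\pm\tfrac12\cos y\right)}\;e^{-\ii(1+\alpha)g\bar\rho t/2}\nonumber\\
&\times\exp\left[\pm\tfrac\ii2\left(\theta-\tfrac12\Omega t\right)\cos y\right].
\end{align}
At $t=0$ the means of $S^y$ and $S^z$ vanish, as both are odd under $y\to y+\pi$. The remaining component is
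\begin{equation}
S^x=\bar\rho\sqrt{1-\tfrac14\cos^2y}\,\cos(\theta\cos y).
\end{equation}
Its mean is positive at $\theta=0$. At $|\theta|=\pi$ it is at most $\bar\rho[J_0(\pi)+1/8]<0$, where the Bessel function has the value $J_0(\pi)\approx-0.304$. Hence the total spin vanishes for some $\theta$ with $|\theta|<\pi$ and the sign of $\Omega$. The energy per atom is at most $3g\bar\rho/4+O(q^2)$.

At $t_*=2\theta/\Omega\le2\pi/|\Omega|$ both phases are uniform. Pairing $y$ with $y+\pi$ and comparing arithmetic and geometric means gives
\begin{equation}
f_0[\phi^0]=\Big(\E\sqrt{1+\tfrac12\cos y}\Big)^2\ge\frac{\sqrt3}2>\frac34 .
\end{equation}

Let $\phi$ be the exact solution with the same initial data. Let $X(t)$ be the norm of $\phi-\phi^0$ in the Sobolev space $H^1$ of $2\pi$-periodic functions of $y$. This space is an algebra, and the free flow preserves its norm. As long as $X\le1$, Duhamel's formula gives
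\begin{equation}
X(t)\le\int_0^t\left(\tfrac12q^2\|\phi^0\|_{H^3}+C'X\right)\dd t',
\end{equation}
with $C'$ independent of $q$. By Gronwall's inequality, $X=O(q^2)$ on $[0,t_*]$. For small $q$ the exact solution therefore has $f_0(t_*)>3/4$, in every box whose side is a multiple of $2\pi/q$.

\subsection{Domain size and domain walls}

The quantity $M^z_R$ is continuous in $R$, is at most $s$, and tends to $s$ for $R\to0$. In particular $M_R^z(0)\le s(0)<s(t)/4$. If $M^z_R(t)\ge s/2$, the $z$-version of Eq.~(\ref{dyn}) gives $s/4\le K/R+t/R^2$. This implies $R\le4(K+\sqrt t)/s$, the upper bound in Eq.~(\ref{trade}). Thus $L$ is finite and $M^z_L=s/2$.

For the lower bound we use
\begin{equation}
|\mathbf S[\phi]-\mathbf S[\phi']|\le|\phi-\phi'|\,(|\phi|+|\phi'|)
\label{lip}
\end{equation}
together with $\E|\phi(x+y)-\phi(x)|^2=2\bar\rho\langle1-\cos k\cdot y\rangle$. Averaging $y$ with the weight $G_R$ and using the Cauchy--Schwarz inequality yields
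\begin{equation}
s-M_R^z\le2\sqrt{2\langle1-e^{-k^2R^2/2}\rangle}\le2\sqrt{\kappa R}.
\end{equation}
Setting $R=L$ completes the proof of Eq.~(\ref{trade}).

To prove Eq.~(\ref{porod}), let $\varsigma=\pm1$ be the sign of $S^z$, and let $\Pi(y)$ be the probability that $\varsigma(x+y)\neq\varsigma(x)$. Write $W=\langle\min(1,k^2a^2)\rangle$. Suppose the signs at two points differ and neither point lies in the set measured by $\mu$. Then $|\phi_1|-|\phi_2|$ changes by at least $\sqrt{\bar\rho}$, so $|\phi(x+y)-\phi(x)|^2\ge\bar\rho/2$. For $|y|\le2a$, Markov's inequality gives
\begin{equation}
\Pi(y)\le2\mu+4\langle1-\cos k\cdot y\rangle\le2\mu+8W .
\end{equation}
A longer displacement can be split into at most $1+|y|/2a$ such steps, and $\Pi$ is subadditive. The mean of $|y|$ under $G_L$ is $\sqrt{\pi/2}\,L$. For $a\le L$ it follows that
\begin{equation}
\bar\Pi\equiv\int G_L\,\Pi\le\frac{4L}a(\mu+4W).
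\label{Pi}
\end{equation}

The function $Y=1-\varsigma\,(G_L*\varsigma)$ lies in $[0,2]$ and has mean $2\bar\Pi$, so $\E Y^2\le4\bar\Pi$. Therefore
\begin{align}
\bar\rho M_L^z&\ge\E[\varsigma\,(G_L*S^z)]=\bar\rho s-\E[\,|S^z|Y]\nonumber\\
&\ge\bar\rho\left(s-2\sqrt{\gamma\bar\Pi}\right).
\end{align}
With $M^z_L=s/2$ we get $\bar\Pi\ge s^2/16\gamma$. Combined with Eq.~(\ref{Pi}), this is Eq.~(\ref{porod}).

Finally, let $s\ge s_0$, $\gamma\le\gamma_0$ and $\mu L\le\xi_w$. Fix $a=128\gamma_0\xi_w/s_0^2$. At late times $L\ge a$, and Eq.~(\ref{porod}) gives $W\ge\xi_w/4L$. For $\zeta<4$, Eq.~(\ref{scaling}) gives
\begin{equation}
W=2a^2\int_0^{1/a}\!p\,\nu_t(p)\,\dd p\le\frac{2}{4-\zeta}\left(\frac a\lambda\right)^{\zeta-2}.
\end{equation}
Hence $\beta_s\ge(\zeta-2)\beta$. The case $\zeta=4$ follows as a limit, because Eq.~(\ref{scaling}) remains true when $\zeta$ is lowered.

Equations~(\ref{trade}) and (\ref{Kgrowth}) give $\beta_s\le\max\{1-\beta,1/2\}$. Since $\beta\le\beta_s$ for $\zeta\ge3$, we must have $\beta\le1/2$. Thus $\beta_s\le1-\beta$, and Eq.~(\ref{beta2}) follows.

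\subsection{Separating a thermal cloud}

For classical fields, let $\phi_<$ be obtained from $\phi$ by a smooth momentum cutoff which decreases from $1$ at $|k|=\Lambda$ to $0$ at $|k|=2\Lambda$. Suppose $\nu_t(\Lambda)\le f$ at all times. By Eq.~(\ref{lip}), replacing $\phi$ by $\phi_<$ changes $M_R$ and $M_R^z$ by at most $2\sqrt f$.

Let $K_<$ be $K$ evaluated for $\phi_<$. Define the cloud current $j_>^a=j^a[\phi]-j^a[\phi_<]$ and the net spin displacement it causes,
\begin{equation}
K_>(t)=\sup_{R\ge\sqrt t}\frac R{\bar\rho}\sum_a\E\left|\int_0^tG_R*\nabla\!\cdot\! j_>^a\,\dd t'\right| .
\end{equation}
Apply Eq.~(\ref{lemma}) to $j^a[\phi_<]$ only. For $R\ge\sqrt t$, Eq.~(\ref{cont}) then gives
\begin{align}
M_R[\phi_<(t)]\le{}&M_R(0)+2\sqrt f\nonumber\\
&+\frac{K_<+K_>}R+\frac t{R^2}+\Gamma t ,
\end{align}
and the same for $M^z_R$ without the last term. The static inequalities hold for any field, so they hold for $\phi_<$, whose mean density is within a factor $1-f$ of $\bar\rho$.

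Assume now that $f$ is below a sufficiently small constant and that $K_>=O(K_<+\sqrt t)$. The proofs of Eqs.~(\ref{beta1}) and (\ref{beta2}) then go through with their scaling and wall hypotheses imposed on $\phi_<$ alone. The condition on $K_>$ says that the cloud transports spin no faster than by diffusion and by being carried with the flow. It is an assumption, and we have not derived it from the dynamics.

\begin{thebibliography}{99}
\bibitem{Berges} J. Berges, A. Rothkopf, and J. Schmidt, Phys. Rev. Lett. \textbf{101}, 041603 (2008).
\bibitem{Karl} M. Karl, B. Nowak, and T. Gasenzer, \emph{Tuning universality far from equilibrium}, arXiv:1302.1122; see also Phys. Rev. A \textbf{88}, 063615 (2013).
\bibitem{Orioli} A. Pi\~neiro Orioli, K. Boguslavski, and J. Berges, Phys. Rev. D \textbf{92}, 025041 (2015).
\bibitem{Chantesana} I. Chantesana, A. Pi\~neiro Orioli, and T. Gasenzer, Phys. Rev. A \textbf{99}, 043620 (2019).
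\bibitem{Mikheev} A. N. Mikheev, C.-M. Schmied, and T. Gasenzer, Phys. Rev. A \textbf{99}, 063622 (2019).
\bibitem{Hofmann} J. Hofmann, S. S. Natu, and S. Das Sarma, Phys. Rev. Lett. \textbf{113}, 095702 (2014).
\bibitem{Bourges} A. Bourges and P. B. Blakie, arXiv:1611.08922.
\bibitem{Huh} S. Huh \emph{et al.}, arXiv:2303.05230.
\bibitem{Martirosyan} G. Martirosyan \emph{et al.}, Nature \textbf{647}, 608 (2025).
\bibitem{Liang} J.-C. Liang and B. Chen, arXiv:2605.11895.
\bibitem{Kohn} R. V. Kohn and F. Otto, Commun. Math. Phys. \textbf{229}, 375 (2002).
\bibitem{Hamazaki} R. Hamazaki, arXiv:2110.09716; T. Van Vu, T. Kuwahara, and K. Saito, arXiv:2307.01059.
\bibitem{Kuklov} A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. \textbf{89}, 170403 (2002); S. Ashhab and A. J. Leggett, Phys. Rev. A \textbf{68}, 063612 (2003).
\bibitem{Bray} A. J. Bray, Adv. Phys. \textbf{43}, 357 (1994).
\bibitem{Berry} M. V. Berry and S. Klein, J. Mod. Opt. \textbf{43}, 2139 (1996).
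\bibitem{Christ} M. Christ, J. Colliander, and T. Tao, arXiv:math/0311048.
\end{thebibliography}

\end{document}
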